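\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title[Global bifurcation with a fixed Bernoulli constant]
{A short proof of global bifurcation for Stokes waves with a fixed
Bernoulli constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kozlov and Lokharu constructed a global curve of Stokes waves with arbitrary
vorticity on water of finite depth, along which the Bernoulli constant is fixed
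and the wavelength varies. They showed that it leads to stagnation at the
crests, to infinite wavelength or to unbounded slope. We give a short proof of
this theorem. It rests on an elementary estimate: a non-empty rising or falling
part of the surface profile cannot be short. This one estimate shows that the
waves on the curve stay monotone and that their wavelength cannot collapse. From
the literature we need only linear elliptic theory and abstract analytic
bifurcation theory.
\end{abstract}

\maketitle

\section{Introduction}

Stokes \cite{Stokes} predicted that periodic gravity waves, as they grow, end in
a wave of greatest height, with a stagnation point and a corner of $120^\circ$ at
each crest. For irrotational flows this has been confirmed. Keady and Norbury
\cite{KN} reached waves near stagnation by global bifurcation, Toland
\cite{Toland} obtained the limiting wave, and the angle was found by Amick,
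Fraenkel and Toland \cite{AFT} and by Plotnikov \cite{Plotnikov}.

For flows with vorticity the global theory begins with Constantin and Strauss
\cite{CS04}; see also \cite{Varvaruca,CSV}. In these works the period is
prescribed and the Bernoulli constant varies. Kozlov and Lokharu \cite{KL}
exchanged the two roles, which keeps the depth bounded. Their main result,
Theorem~\ref{t:main} below, provides a global curve of Stokes waves and lists the
ways in which it can end. Kozlov and Motygin \cite{KM} have recently constructed
curves with variable period for flows with critical layers.

Apart from the abstract theory \cite{Dancer,BT}, the proof in \cite{KL} has three
substantial parts. The first is a lower bound for the wavelength. It is obtained
by contradiction, and involves a limit of waves with vanishing periods, two flow
force functions, a differential inequality along the surface and the theory of
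small-amplitude waves. The second is the persistence of monotonicity between
crest and trough. It is taken from \cite{CS04}, where higher derivatives are
examined at the corners of a half period by means of Serrin's edge point lemma.
The third is an a priori estimate for the nonlinear problem, for which \cite{KL}
refers to earlier work.

In the present paper the first two parts are replaced by Lemma~\ref{l:short},
whose proof takes a few lines. It says that the set on which the profile rises
within a half period is either empty or of measure at least $\nu^2/4$, where
$\nu$ is the ellipticity constant of the problem. A small perturbation of a
monotone wave could rise only on a small set, so it is monotone. A wave must rise
somewhere, so its period is not small. The third part is reduced to the maximum
principle and two linear estimates. No result of \cite{KL} is used. The wavelength
bound of \cite{KL} is independent of the slope and ours is not, but the theorem
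needs such a bound only when the slope stays bounded. We do not revisit the other
results of \cite{KL}, on limiting waves and their regularity.

Several ideas below have known sources. The functional setting and the choice of
the bifurcation theorem follow \cite{KL}. Lemma~\ref{l:short} is a boundary
version of the maximum principle in domains of small measure, familiar from
Berestycki and Nirenberg \cite{BN}. Testing the linearized problem with the slope
or the vertical velocity also occurs in the spectral analysis of Kozlov
\cite{Kozlov}, and in the work of Fan, Mao and Wang \cite{FMW1}, who derive a
depth estimate in this way. Lemma~\ref{l:streams} is essentially contained in
\cite{KKL,KL} and is reproved here. Maximum principles for pressure-like functions
appear in \cite{Varvaruca,KL}, and Schauder estimates in divergence form are
applied to water waves in \cite{CS11,AW,FMW2}.

\section{Statement of the problem}

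Fix $\gamma\in(0,1)$ and a vorticity function $\omega\in C^{1,\gamma}([0,1])$,
and put $\Omega(p)=\int_0^p\omega$. In units for which gravity and the mass flux
equal one, a steady unidirectional flow in $D_\eta=\{0<y<\eta(x)\}$ is described
by a stream function $\psi\in C^{2,\gamma}(\overline{D_\eta})$ and a profile
$\eta\in C^{2,\gamma}(\R)$ satisfying
\begin{equation}\label{e:psi}
\begin{aligned}
\Delta\psi+\omega(\psi)&=0 &&\text{in } D_\eta,\\
\tfrac12|\nabla\psi|^2+y=r,\quad \psi&=1 &&\text{on } y=\eta(x),\\
\psi&=0 &&\text{on } y=0,
\end{aligned}
\end{equation}
together with $\psi_y>0$ in $\overline{D_\eta}$. The number $r$ is the Bernoulli
constant; note that $0<\eta<r$. By a \emph{solution} we always mean one that is
even and $\Lambda$-periodic in $x$ for some $\Lambda>0$. It is a \emph{Stokes
wave} of period $\Lambda$ if $\eta'<0$ on $(0,\Lambda/2)$.

\subsection{Partial hodograph transform}

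Following Dubreil-Jacotin \cite{DJ}, take $q=x$ and $p=\psi$ as coordinates in
the strip $S=\R\times(0,1)$, and $\hh(q,p)=y$ as the unknown. Then
$\psi_x=-\hh_q/\hh_p$, $\psi_y=1/\hh_p$ and $\eta=\hh(\cdot,1)$. Set
\[
E(a,b)=\frac{1+a^2}{2b},\qquad b>0,
\]
and write $E'$ and $E''$ for the gradient and the Hessian of $E$. By the chain
rule, \eqref{e:psi} is equivalent to the following problem for
$\hh\in C^{2,\gamma}(\overline S)$ with $\hh_p>0$:
\begin{equation}\label{e:h}
\dv E'(\nabla\hh)=\omega(p)\ \text{ in } S,\qquad
E_b(\nabla\hh)=\hh-r\ \text{ on } p=1,\qquad
\hh=0\ \text{ on } p=0.
\end{equation}
The problem is elliptic, because
$E''(a,b)\xi\cdot\xi=b^{-1}(\xi_1-a\xi_2/b)^2+b^{-3}\xi_2^2$.

Throughout the paper we put
\[
A=E''(\nabla\hh),\qquad v=\hh_q .
\]
The function $v$ vanishes for $p=0$, $q=0$ and $q=\Lambda/2$, and $v(q,1)=\eta'(q)$.
Differentiating \eqref{e:h} in $q$ gives $\dv(A\nabla v)=0$ in $S$ and
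$(A\nabla v)_2=v$ on $p=1$. In weak form,
\begin{equation}\label{e:v}
\int_S A\nabla v\cdot\nabla\phi\,dq\,dp=\int_\R v(q,1)\phi(q,1)\,dq
\end{equation}
for all Lipschitz functions $\phi$ with bounded support that vanish on $p=0$. By
interior regularity, $v\in C^2(S)$ and $\psi\in C^3(D_\eta)$.

\subsection{Stream solutions}

The $q$-independent functions satisfying the first and last equations in
\eqref{e:h} are
\[
H(p;s)=\int_0^p\frac{dp'}{\sqrt{s^2-2\Omega(p')}},\qquad
s>s_0:=\sqrt{2\max\Omega}.
\]
The depth $d(s)=H(1;s)$ decreases from a limit $d_0\in(0,+\infty]$ to zero. The
Bernoulli constant of $H(\cdot\,;s)$ satisfies
\[
R(s)=\tfrac12H_p^{-2}(1;s)+d(s),\qquad
R'(s)=s\Big(1-\int_0^1H_p^3(p;s)\,dp\Big).
\]
The last integral decreases from $+\infty$ to $0$, since $s_0^2-2\Omega$ is
Lipschitz and has a zero. So $R$ falls to a minimum $R_c=R(s_c)$ and then rises to
$+\infty$.

From now on $r\in(R_c,d_0)$ is fixed. Since $R>d$, the equation $R(s)=r$ has
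exactly two roots $s_-<s_c<s_+$, and $R<r$ precisely between them. Thus
\eqref{e:h} has exactly two $q$-independent solutions, called \emph{streams}.
Their depths $d_\pm=d(s_\mp)$ obey $0<d_-<d_+<r$. We write $H=H(\cdot\,;s_-)$ for
the deeper, subcritical stream. For it
\begin{equation}\label{e:sub}
\int_0^1H_p^3\,dp>1 .
\end{equation}

\subsection{Problem with a fixed period}

Put $\lambda=2\pi/\Lambda$, $h(q,p)=\hh(q/\lambda,p)$ and
$E_\lambda(a,b)=E(\lambda a,b)$. Then $h$ is $2\pi$-periodic, $h_p>0$, and
\eqref{e:h} becomes
\begin{equation}\label{e:hs}
\dv E_\lambda'(\nabla h)=\omega(p)\ \text{ in } S,\qquad
\frac{1+\lambda^2h_q^2}{2h_p^2}+h=r\ \text{ on } p=1,\qquad
h=0\ \text{ on } p=0.
\end{equation}
The subscript $per$ will mark spaces of functions that are even and
$2\pi$-periodic in $q$.

\subsection{Statement of the main result}

\begin{theorem}[Kozlov and Lokharu]\label{t:main}
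Let $\omega\in C^{1,\gamma}([0,1])$ and $r\in(R_c,d_0)$. There is a continuous
curve $(\mathcal C,\lambda):[0,+\infty)\to
C^{2,\gamma}_{per}(\overline S)\times(0,+\infty)$ such that
\begin{itemize}
\item[(i)] $\mathcal C(0)$ is the subcritical stream $H$;
\item[(ii)] for $t>0$ the function $\mathcal C(t)$ solves \eqref{e:hs} with
$\lambda=\lambda(t)$ and defines a Stokes wave, with profile $\eta(\cdot\,;t)$ and
period $\Lambda(t)=2\pi/\lambda(t)$;
\item[(iii)] near each $t\ge0$ the curve has a real analytic reparametrization.
\end{itemize}
Moreover, every sequence $t_j\to+\infty$ has a subsequence along which one of the
following holds:
\begin{itemize}
\item[(I)] $\max\eta(\cdot\,;t_j)\to r$ and $\Lambda(t_j)$ has a finite positive
limit (stagnation at the crests);
\item[(II)] $\lim\max\eta(\cdot\,;t_j)<r$ and $\Lambda(t_j)\to+\infty$
(solitary wave);
\item[(III)] $\max\eta(\cdot\,;t_j)\to r$ and $\Lambda(t_j)\to+\infty$
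(extreme solitary wave);
\item[(IV)] $\max|\eta'(\cdot\,;t_j)|\to+\infty$ (wave breaking).
\end{itemize}
\end{theorem}

This is Theorem~2.1 in the 2020 arXiv version of \cite{KL}, where the alternatives
are asserted for one sequence $t_j$. The expressions $s_+(r)$ in (i) and
$\lambda(t)^{-1}$ in (ii) printed there stand, by the definitions of that paper,
for $s_-(r)$ and $2\pi/\lambda(t)$.

\section{Preliminaries}

All constants may depend on $\omega$, $\gamma$ and $r$. None of them depends on
the period.

\subsection{Bounds for the velocity field}

Define $s_*>s_0\ge0$ by $d(s_*)=r$.

\begin{lemma}\label{l:streams}
Every solution satisfies $d_-\le\min\eta\le d_+$ and
$s_*\le\psi_y(x,0)\le s_+$. If it is not a stream, then $\max\eta\ge d_+$.
\end{lemma}

\begin{proof}
For $s>s_0$ the difference $u=\hh-H(\cdot\,;s)$ vanishes on $p=0$ and solves
$\dv(B\nabla u)=0$, where $B=\int_0^1E''(\nabla\hh-\theta\nabla u)\,d\theta$ is
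positive definite. By the maximum principle, $u\ge0$ if $d(s)\le\min\eta$, and
$u\le0$ if $d(s)\ge\max\eta$.

Since $0<\eta<r<d_0$, we can choose $s$ with $d(s)=\min\eta$. At a lowest point of
the surface we then have $\hh_q=0$ and $0<\hh_p\le H_p(1;s)$. The Bernoulli
condition gives $r\ge R(s)$, that is, $d_-\le\min\eta\le d_+$. In the same way the
choice $d(s)=\max\eta$ gives $r\le R(s)$, so $\max\eta\notin(d_-,d_+)$. If
$\max\eta\le d_-$, then $\eta\equiv d_-$ and hence $\hh=H(\cdot\,;s_+)$.

Finally, $d_-\le\eta<r$ implies $H(\cdot\,;s_+)\le\hh\le H(\cdot\,;s_*)$.
Comparing derivatives at $p=0$ gives the bounds for $\psi_y(x,0)$.
\end{proof}

\begin{proposition}\label{p:velocity}
There is a constant $C_0$ such that $|\nabla\psi|\le C_0$ for every solution. For
each $M>0$ there are $\delta,\nu>0$ such that every solution with
\begin{equation}\label{e:M}
|\eta'|\le M,\qquad r-\eta\ge 1/M
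\end{equation}
satisfies $\psi_y\ge\delta$ and $A\ge\nu I$.
\end{proposition}

\begin{proof}
By \eqref{e:psi},
$\Delta\big(\tfrac12|\nabla\psi|^2+\Omega(\psi)\big)=|D^2\psi|^2-\omega(\psi)^2$.
Hence
\[
\tfrac12|\nabla\psi|^2+\Omega(\psi)+\tfrac12\|\omega\|_\infty^2\,y^2
\]
is subharmonic. Since $0\le y<r$, and $|\nabla\psi|^2\le\max\{2r,s_+^2\}$ on
$\partial D_\eta$, the first claim follows.

On the surface $\psi_y^2=2(r-\eta)/(1+\eta'^2)$, and on the bottom
$\psi_y\ge s_*$. So \eqref{e:M} gives $\psi_y\ge\delta_0$ on $\partial D_\eta$,
with $\delta_0=\delta_0(M)>0$. Let $\kappa^2=\|\omega'\|_\infty$, $\kappa\ge0$. As
$\psi_y>0$ and $\Delta\psi_y=-\omega'(\psi)\psi_y$, we have
\[
(\Delta-\kappa^2)(\psi_y-\delta_0e^{-\kappa y})\le0 .
\]
The maximum principle yields
$\psi_y\ge\delta_0e^{-\kappa y}\ge\delta_0e^{-\kappa r}=:\delta$. Consequently
\begin{equation}\label{e:grad}
|\hh_q|\le C_0/\delta,\qquad 1/C_0\le\hh_p\le1/\delta ,
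\end{equation}
and $E''$ is uniformly positive definite on this compact set.
\end{proof}

\subsection{Regularity}

We use two standard facts about linear equations with a bounded symmetric
coefficient matrix $A\ge\nu I$.

\begin{itemize}
\item[(L1)] (Meyers \cite[Theorem 2]{Meyers}.) There are $m>2$ and $C$, depending
only on $\nu$ and $\|A\|_\infty$, such that every $H^1$ solution of
$\dv(A\nabla u)=\dv f$ in a unit disc $B_1$ satisfies
$\|\nabla u\|_{L^m(B_{1/2})}\le C(\|u\|_{L^2(B_1)}+\|f\|_{L^m(B_1)})$.
\item[(L2)] (Schauder estimate in divergence form \cite[\S9]{ADN}; see also
\cite[Theorem 3]{CS11} and \cite[Theorem A.2]{AW}.) Let
$A\in C^{0,\alpha}(\overline S)$, $0<\alpha<1$. A periodic solution
$v\in C^1(\overline S)$ of \eqref{e:v} that vanishes on $p=0$ lies in
$C^{1,\alpha}(\overline S)$, and $\|v\|_{C^{1,\alpha}}\le C\|v\|_\infty$. The
estimate is local, so $C$ depends only on $\alpha$, $\nu$ and
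$\|A\|_{C^{0,\alpha}}$.
\end{itemize}

\begin{proposition}\label{p:reg}
Let $\beta=(1+\gamma)/2$. The solutions satisfying \eqref{e:M} with a given $M$
form a bounded set in $C^{2,\beta}(\overline S)$.
\end{proposition}

\begin{proof}
By \eqref{e:grad}, $v$ and $A$ are bounded and $A\ge\nu I$. Equation \eqref{e:h}
expresses the one second derivative of $\hh$ that is not contained in $\nabla v$:
\begin{equation}\label{e:hpp}
\hh_{pp}=(\omega-A_{11}v_q-2A_{12}v_p)/A_{22}.
\end{equation}
Extend $v$ to $\R\times(-1,2)$, oddly across $p=0$ and evenly across $p=1$. Across
both lines extend $A_{11},A_{22}$ evenly and $A_{12}$ oddly. Then \eqref{e:v}
gives, in the weak sense,
\[
\dv(A\nabla v)=\partial_p\big(\eta'(q)\operatorname{sgn}(1-p)\big)
\quad\text{in }\R\times(-1,2).
\]
By (L1) and \eqref{e:hpp}, $D^2\hh$ is bounded in $L^m$ on every unit square in
$S$. By Morrey's inequality, $\hh$ is bounded in $C^{1,1-2/m}(\overline S)$.

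For any $\alpha\in(0,1)$, a bound for $\hh$ in $C^{1,\alpha}$ bounds $A$ in
$C^{0,\alpha}$. It therefore bounds $v$ in $C^{1,\alpha}$ by (L2), and $\hh$ in
$C^{2,\alpha}$ by \eqref{e:hpp}. Apply this with $\alpha=1-2/m$, and then again
with $\alpha=\beta$.
\end{proof}

\subsection{Monotonicity and a lower bound for the wavelength}

Let $Q=(0,\Lambda/2)\times(0,1)$. The next lemma is the heart of the proof.

\begin{lemma}\label{l:short}
Consider a solution with $A\ge\nu I$, and let
$J=\{q\in(0,\Lambda/2):\eta'(q)>0\}$. If $|J|<\nu^2/4$, then $v\le0$ in $Q$. The
same is true with $\eta'$ and $v$ replaced by $-\eta'$ and $-v$.
\end{lemma}

\begin{proof}
Put $\phi=\max\{v,0\}$ in $\overline Q$ and $\phi=0$ elsewhere. Since $v$ vanishes
on the bottom and on the vertical sides of $Q$, this function is admissible in
\eqref{e:v}. Write $\|\cdot\|$ for the norm in $L^2(S)$. We have
$\|\phi\|\le\|\phi_p\|$, and $\max_q\phi^2\le\int_\R|\phi\phi_q|\,dq$ for each $p$.
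Therefore
\[
\int_{J\times(0,1)}\phi^2\le|J|\,\|\phi\|\,\|\phi_q\|\le|J|\,\|\nabla\phi\|^2 .
\]
Now \eqref{e:v} and the Cauchy--Schwarz inequality give
\[
\nu\|\nabla\phi\|^2\le\int_J\phi(q,1)^2\,dq
=2\int_{J\times(0,1)}\phi\phi_p\le2|J|^{1/2}\|\nabla\phi\|^2 .
\]
As $2|J|^{1/2}<\nu$, we conclude that $\phi=0$. The argument applies equally
to $-v$.
\end{proof}

\begin{corollary}\label{c:period}
For each $M>0$ there is $\Lambda_\star>0$ such that every solution with
$|\eta'|\le M$, other than a stream, has $\Lambda\ge\Lambda_\star$.
\end{corollary}

\begin{proof}
We may assume that $\Lambda\le(r-d_+)/M$. Then, by Lemma~\ref{l:streams},
\[
\max\eta\le\min\eta+\tfrac12M\Lambda\le\tfrac12(r+d_+)<r .
\]
Proposition~\ref{p:velocity} gives $A\ge\nu I$, with $\nu$ determined by $M$. If
$\Lambda<\nu^2/2$, then both halves of Lemma~\ref{l:short} apply and $v\equiv0$.
Hence $\Lambda\ge\nu^2/2$.
\end{proof}

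\subsection{Global bifurcation theory}

We recall the theorem on analytic bifurcation in cones from Buffoni and Toland
\cite[Theorems 8.3.1, 9.1.1 and 9.2.2]{BT}. Let $X,Y$ be real Banach spaces and
$O\subset X$ an open neighbourhood of $0$. Let $\FF:O\times\R\to Y$ be real
analytic with $\FF(0,\mu)=0$ for all $\mu$, and put $\ZZ=\FF^{-1}(0)$. Assume:
\begin{itemize}
\item[(A1)] $D_w\FF(w,\mu)$ is Fredholm of index zero for $(w,\mu)\in\ZZ$;
\item[(A2)] for some $\mu_0$ the kernel of $D_w\FF(0,\mu_0)$ is spanned by a
vector $\xi_0\ne0$, and $\partial_\mu D_w\FF(0,\mu_0)\xi_0$ is not in the range of
$D_w\FF(0,\mu_0)$.
\end{itemize}
Then $\ZZ$ contains an analytic local curve $(w(t),\mu(t))$, $|t|<\epsilon$, with
$\mu(0)=\mu_0$ and $w(t)=t\xi_0+o(t)$. Let $\KK\subset X$ be closed, with
$t\KK\subset\KK$ for $t\ge0$, and put
$\ZZ_+=\{(w,\mu)\in\ZZ:w\in\KK\setminus\{0\}\}$. Assume further:
\begin{itemize}
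\item[(B)] $\ZZ$ has positive distance from $\partial O\times\R$, and its bounded
closed subsets are compact;
\item[(C1)] the local curve lies in $\ZZ_+$ for small $t>0$;
\item[(C2)] $\ZZ_+$ is relatively open in $\ZZ$;
\item[(C3)] if $\xi\in\KK\cap\ker D_w\FF(0,\mu)$ and $\xi\neq0$, then $\mu=\mu_0$
and $\xi$ is a positive multiple of $\xi_0$.
\end{itemize}

\begin{theorem}[Global bifurcation]\label{t:BT}
Under these assumptions the local curve, restricted to small $t\ge0$, extends to a
continuous curve $(w,\mu):[0,+\infty)\to\ZZ$. This curve has an analytic
reparametrization near each $t$, lies in $\ZZ_+$ for $t>0$, and satisfies
$\|w(t)\|+|\mu(t)|\to+\infty$ as $t\to+\infty$.
\end{theorem}

Theorem 9.1.1 of \cite{BT} allows two other endings. Approach to the boundary of
the domain is excluded by (B), and a closed loop by Theorem 9.2.2. The book also
assumes that $\mu$ is not constant on the local curve. This restriction is
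inessential (compare \cite[Theorem 6]{CSV}). If $\mu$ is constant there, replace
$\FF$ by $\FF(w,\mu-\ell(w))$, where $\ell\in X^*$ and $\ell(\xi_0)=1$. The
derivative $D_w\FF$ changes by an operator of rank at most one that vanishes at
$w=0$. So all assumptions persist, and the new parameter on the local curve is
$\mu_0+t+o(t)$.

\section{Proof of Theorem \ref{t:main}}

Let
\begin{gather*}
X=\{w\in C^{2,\gamma}_{per}(\overline S):w(q,0)=0\},\qquad
Y=C^{0,\gamma}_{per}(\overline S)\times C^{1,\gamma}_{per}(\R),\\
O=\{w\in X:H_p+w_p>0\text{ in }\overline S\}.
\end{gather*}
With $h=H+w$ and $\lambda=e^\mu$, define
\[
\FF(w,\mu)=\Big(\dv E_\lambda'(\nabla h)-\omega,\
\Big[r-h-\frac{1+\lambda^2h_q^2}{2h_p^2}\Big]_{p=1}\Big).
\]
This map is real analytic on $O\times\R$, it vanishes for $w=0$, and its zeros are
the solutions of \eqref{e:hs}. With $A_\lambda=E''_\lambda(\nabla h)$, its
derivative is
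\[
D_w\FF(w,\mu)u=\big(\dv(A_\lambda\nabla u),\ [(A_\lambda\nabla u)_2-u]_{p=1}\big).
\]
Without the term $-u$ this is the operator of a coercive problem with conormal
data on the top and zero Dirichlet data on the bottom. That operator is an
isomorphism $X\to Y$ by the Lax--Milgram lemma and classical Schauder theory
\cite[Chapters 6 and 8]{GT}. The omitted term is compact, so (A1) holds. As the
cone we take
\[
\KK=\{w\in X:\ w_q\le0\text{ in }(0,\pi)\times(0,1),\ \ w(0,1)\ge0\}.
\]

\subsection{Dispersion equation}

At $w=0$ we have $A_\lambda=\diag(\lambda^2H_p^{-1},H_p^{-3})$. For $\tau\ge0$ put
\[
\sigma(\tau)=\min\Big\{\int_0^1\big(H_p^{-3}\varphi'^2+\tau^2H_p^{-1}\varphi^2\big)\,dp:\
\varphi(0)=0,\ \varphi(1)=1\Big\}.
\]
The minimizer $\varphi_\tau$ solves
$(H_p^{-3}\varphi')'=\tau^2H_p^{-1}\varphi$, and
$\sigma(\tau)=H_p^{-3}(1)\varphi_\tau'(1)$. The function $\sigma$ is continuous
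and strictly increasing. Moreover, by \eqref{e:sub} and the inequality between the
arithmetic and geometric means,
\[
\sigma(0)=\Big(\int_0^1H_p^3\,dp\Big)^{-1}<1,\qquad
\sigma(\tau)\ge2\tau\int_0^1H_p^{-2}|\varphi_\tau\varphi_\tau'|\,dp
\ge\tau\min H_p^{-2}.
\]
So the dispersion equation $\sigma(\tau)=1$ has exactly one root $\lambda_0$, and
$\lambda_0>0$.

Let $u\in\ker D_w\FF(0,\mu)$. Its $k$th cosine coefficient, $k\ge0$, solves the
above differential equation with $\tau=k\lambda$ and vanishes at $p=0$. It is
therefore a multiple of $\varphi_{k\lambda}$, and the condition at $p=1$ makes it
zero unless $\sigma(k\lambda)=1$. Hence the kernel is spanned by
$\varphi_{\lambda_0}(p)\cos kq$ if $\lambda=\lambda_0/k$ for an integer $k\ge1$,
and is trivial otherwise. A non-zero multiple of this function can belong to $\KK$
only if the factor is positive and $k=1$. This is (C3), with
\[
\mu_0=\log\lambda_0,\qquad \xi_0=\varphi_{\lambda_0}(p)\cos q .
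\]
By Green's formula, every $(f,g)$ in the range of $D_w\FF(0,\mu_0)$ satisfies
\[
\int_0^{2\pi}\!\!\int_0^1f\xi_0\,dp\,dq=\int_0^{2\pi}g(q)\,\xi_0(q,1)\,dq .
\]
The pair $\partial_\mu D_w\FF(0,\mu_0)\xi_0=(-2\lambda_0^2H_p^{-1}\xi_0,\,0)$ does
not, which proves (A2).

\subsection{Application of Theorem \ref{t:BT}}

We first check (B). By Proposition~\ref{p:velocity}, $h_p\ge1/C_0$ on $\ZZ$, so
$\ZZ$ has positive distance from $\partial O\times\R$. On a bounded subset of $\ZZ$
the quantities $\lambda$, $1/\lambda$, $\eta'$ and $h_p$ are bounded. Since
$r-\eta\ge1/(2h_p^2)$ on $p=1$, condition \eqref{e:M} holds there with a common
$M$. By Proposition~\ref{p:reg} such a set is bounded in $C^{2,\beta}$, and hence
precompact, because $\beta>\gamma$.

Next, \emph{every point of $\ZZ_+$ is a Stokes wave}. It is not a stream, because
one stream has $w=0$ and the other has $w(0,1)=d_--d_+<0$. Thus $v\le0$ and
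$v\not\equiv0$ in $Q$, so $v<0$ in $Q$ by the strong maximum principle. If
$v(q,1)=0$ for some $q\in(0,\Lambda/2)$, then Hopf's lemma gives
$(A\nabla v)_2>0$ at this point, contrary to the boundary condition
$(A\nabla v)_2=v$. Hence $\eta'<0$ on $(0,\Lambda/2)$.

Conditions (C1) and (C2) both come from the following statement.
\begin{quote}
\emph{Let $(w_j,\mu_j)$ converge in $\ZZ$. Suppose that for each fixed
$q\in(0,\pi)$ we have $\partial_qw_j(q,1)<0$ when $j$ is large. Then
$(w_j,\mu_j)\in\ZZ_+$ for all large $j$.}
\end{quote}
Indeed, by convergence these solutions have bounded periods and a common
ellipticity constant $\nu$. By dominated convergence, the measure of the set
$\{q\in(0,\pi):\partial_qw_j(q,1)>0\}$ tends to zero. For large $j$,
Lemma~\ref{l:short} then gives $\partial_qw_j\le0$ in $(0,\pi)\times(0,1)$. These
solutions are not streams, so $w_j\neq0$, and $w_j(0,1)=\max\eta_j-d_+\ge0$ by
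Lemma~\ref{l:streams}. This proves the statement.

It applies to any sequence on the local curve with $t_j\downarrow0$, since
$w_q(q,1;t)=-t\sin q+o(t)$. This gives (C1). It also applies to any sequence in
$\ZZ$ converging to a point of $\ZZ_+$, since the limit is a Stokes wave. This
gives (C2).

Theorem~\ref{t:BT} now provides a curve $(w(t),\mu(t))$, and
$\mathcal C(t)=H+w(t)$, $\lambda(t)=e^{\mu(t)}$ have properties (i)--(iii). Let
$t_j\to+\infty$. Pass to a subsequence along which $\max|\eta'|$, $\Lambda$ and
$\max\eta$ have limits in $[0,+\infty]$. If the first limit is infinite, we have
(IV). Otherwise the slopes are bounded, and $\lim\Lambda(t_j)>0$ by
Corollary~\ref{c:period}. If this limit is infinite, we have (II) or (III). If it
is finite, then $\mu(t_j)$ is bounded and so $\|w(t_j)\|\to+\infty$. By
Proposition~\ref{p:reg}, condition \eqref{e:M} cannot hold along the sequence with
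a common $M$. Therefore $\max\eta(\cdot\,;t_j)\to r$, which is (I). \qed

\end{document}
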